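# Realising mapping class groups of nonorientable surfaces by homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mapping class group of a closed nonorientable surface of genus $g$ lifts to a group of homeomorphisms if and only if $g\le 3$. We also decide the same question for every punctured nonorientable surface other than the twice punctured Klein bottle.

## 1. Introduction

Denote by $N=N_g^n$ the connected sum of $g\ge1$ projective planes together with a set $P$ of $n$ distinguished points, called punctures. For $n=0$ we write $N_g$. Let $\mathrm{Homeo}(N)$ be the group of homeomorphisms of $N$ preserving $P$. The *mapping class group* $\mathcal M(N)$ consists of their isotopy classes, where isotopies keep $P$ fixed.

A subgroup $\Gamma\le \mathcal M(N)$ is *realisable* if the projection
$$\mathrm{Homeo}(N)\to\mathcal M(N)$$
has a homomorphic section over $\Gamma$. No smoothness and no invariant measure are assumed.

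### 1.1. Background

Finite groups of mapping classes are realisable by a theorem of Kerckhoff [12]. Whether the whole mapping class group of a surface is realisable is a question of Thurston, see Problem 2.6 of [13].

For closed orientable surfaces of large genus, Morita [20] showed that there is no realisation by smooth diffeomorphisms. Franks and Handel [10] excluded $C^1$ diffeomorphisms in genus at least $3$. The problem for homeomorphisms, where neither characteristic classes of flat smooth bundles nor derivatives are available, was solved by Markovic [17] in genus at least $6$ and by Markovic and Šarić [18] in genus at least $2$. Other proofs were found by Chen [4] and by Chen and Salter [6]. Related results hold for braid groups [4] and for surfaces of infinite type [5].

Less is known for nonorientable surfaces. The closest result is due to Colin and Xicoténcatl [7]. They proved that finite subgroups of $\mathcal M(N_g^n)$ are realisable, and that $\mathcal M(N_g)$ has no realisation by *diffeomorphisms* if $g\ge35$. Lifting to the orientation cover does not reduce the problem to Markovic's theorem, since it yields only a subgroup of infinite index in the mapping class group of the cover.

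### 1.2. Main results

We answer Thurston's question for all closed nonorientable surfaces: $\mathcal M(N_g)$ is realisable exactly when $g\le3$ (Theorem 5.3). More generally, for $(g,n)\ne(2,2)$ the group $\mathcal M(N_g^n)$ is realisable exactly when $g+n\le3$ or $(g,n)=(1,3)$ (Theorem 5.4). In each negative case we exhibit four mapping classes which already generate a nonrealisable group.

We do not decide the case of $N_2^2$. Surfaces with boundary are not considered, because the proof uses involutions.

The obstruction is a theorem on actions of the braid group $B_3$ on a strip (Theorem 3.1). Its proof builds on several known ideas. Studying the rotation numbers of a realised Dehn twist is the approach of [17] and [4]. Periodic points of a reversible map are found by intersecting lines of symmetry, as in Birkhoff [1]. The order in Section 3.4 is of Nielsen–Thurston type [21], and its translation number is a version of the twist number of [16]. The main new step is Section 3.3, which determines the fixed point classes of the twist relative to the closure of a single orbit of $B_3$.

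## 2. Preliminaries

A *circle* is a simple closed curve. The *mirror* of a smooth involution of a surface is the union of the one-dimensional components of its fixed set.

*Blowing up* a point replaces it by the one-sided *exceptional circle* of tangent lines, and so adds a crosscap. A smooth involution lifts to the blow-up of any of its fixed points. If the fixed point is isolated, then the exceptional circle belongs to the mirror.

We need three classical facts.

**Proposition 2.1** (Kerékjártó, see [8]). *An orientation reversing involution of a closed disc is topologically conjugate to a reflection.* ∎

**Proposition 2.2** (see [3]). *Let $X$ be a complete hyperbolic surface of finite area, and let $\mathbb D$ be the union of its universal cover and the circle at infinity. Every lift of a homeomorphism of $X$ extends to a homeomorphism of $\mathbb D$. Its restriction to $\partial\mathbb D$ does not change during a lifted isotopy.* ∎

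**Proposition 2.3** (Carathéodory, see [19]). *Let $A$ be a closed annulus, and let $U\subset A$ be an open set homeomorphic to $S^1\times[0,1)$ which contains a boundary circle of $A$. Adding the circle of prime ends to $U$ gives a closed annulus, to which every homeomorphism of $A$ preserving $U$ extends. A path in $U$ converging to a point of $A\setminus U$ converges to a prime end.* ∎

Finally, we recall translation numbers. Let $\tau$ be an automorphism of a totally ordered set $\Lambda$ such that each sequence $(\tau^ne)_{n\in\mathbb Z}$ is increasing and unbounded in both directions. For an automorphism $h$ commuting with $\tau$, define $m_n$ by $\tau^{m_n}e\le h^ne<\tau^{m_n+1}e$. The *translation number*
$$\phi(h)=\lim_{n\to\infty} m_n/n$$
exists and does not depend on $e$. It is additive on commuting elements, and $\phi(\tau)=1$. If $he\ge e$ for some $e$, then $\phi(h)\ge0$, and likewise with both inequalities reversed. Consequently $\phi(h)>0$ implies $he>e$ for all $e$, and $\phi(h)<0$ implies $he<e$ for all $e$.

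## 3. Actions of the group $B_3$ on a strip

Let $S=\mathbb R\times[0,1]$, with boundary lines $\partial_i=\mathbb R\times\{i\}$. Let $\theta$ be the first coordinate and $\tau$ the unit translation to the right. A *crossing arc* is an embedded arc from $\partial_0$ to $\partial_1$ meeting $\partial S$ only at its endpoints. It divides $S$ into a left side and a right side.

**Theorem 3.1.** *There are no homeomorphisms $\sigma_1,\sigma_2,r$ of $S$, each preserving $\partial_0$ and $\partial_1$, with the following properties.*

1. *The maps $\sigma_1,\sigma_2$ commute with $\tau$, and $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.*
2. *We have $r^2=1$, $r\tau r=\tau^{-1}$ and $r\sigma_ir=\sigma_i^{-1}$.*
3. *The translation number of $z=(\sigma_1\sigma_2)^3$ is $0$ on $\partial_0$ and at least $1/2$ on $\partial_1$.*
4. *The map $\sigma_1$ preserves a crossing arc $\eta$.*

The proof occupies this section. Suppose that such homeomorphisms exist, and put $G=\langle\sigma_1,\sigma_2,\tau\rangle$. The elements $z$ and $\tau$ are central in $G$. The involution $r$ normalises $G$ and inverts every element of $\langle z,\tau\rangle$.

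We will construct an action of $G$ on an ordered set in which $\sigma_1$ has a fixed point and $z$ has translation number $5/11$. These two properties are incompatible with the braid relation.

### 3.1. An invariant set

Adding two ends to $S$ gives a closed disc, on which $r$ reverses orientation. By Proposition 2.1, the fixed set of $r$ is a crossing arc $\gamma$. For $u\in\langle z,\tau\rangle$ we have
$$x\in\gamma\ \text{ and }\ u(x)\in\gamma\quad\Longrightarrow\quad u^2(x)=x, \tag{3.1}$$
because then $u(x)=ru(x)=u^{-1}(x)$.

By (3), the map $z^{11}\tau^{-5}$ moves every point of $\partial_0$ to the left and every point of $\partial_1$ to the right. Thus the image of $\gamma$ under this map meets $\gamma$, and (3.1) gives a point $x_0\in\gamma$ with $z^{22}(x_0)=\tau^{10}(x_0)$.

Let $K$ be the closure of the orbit $Gx_0$. It is invariant under $G$ and $r$, and
$$z^{22}=\tau^{10}\quad\text{on }K. \tag{3.2}$$
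In particular $K$ is disjoint from $\partial S$. We use the following notation.

- $V$ is the component of $S\setminus K$ containing $\partial_0$. It is invariant under $G$ and $r$.
- $A=S/\langle\tau\rangle$, $Q=K/\langle\tau\rangle$ and $U=V/\langle\tau\rangle$. Thus $U$ is a component of the complement of a nonempty compact set $Q$ in the closed annulus $A$.
- $\widehat V$ is the universal cover of $V$, and $\widehat\partial$ is a fixed lift of $\partial_0$.
- $\pi$ is the free group of covering transformations of $\widehat V\to U$. An element of $\pi$ has *degree* $m$ if it covers $\tau^m$. The elements of degree zero form the subgroup $\pi'\cong\pi_1(V)$.

In this section, lifts of maps are taken to $\widehat V$. Lifts of elements of $\langle G,r\rangle$ normalise $\pi$, and conjugation by lifts of elements of $G$ preserves degrees. Each $h\in\langle G,r\rangle$ has a unique lift $\widehat h$ preserving $\widehat\partial$, and $h\mapsto\widehat h$ is a homomorphism.

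For a crossing arc $\kappa$, take the component of $\kappa\cap V$ starting on $\partial_0$, and let $\widehat\kappa$ be its lift starting on $\widehat\partial$. It is a properly embedded ray or arc, and it divides $\widehat V$ into a left and a right side. Since $\gamma$ meets $K$, the set $\widehat\gamma$ is a ray. The involution $\widehat r$ fixes it pointwise and exchanges its sides.

### 3.2. Escaping elements

Call $h\in G$ *escaping* if $|\theta\circ h^n|\to\infty$ as $n\to\infty$, uniformly on compact subsets of $K$. By (3.2), $z^k\tau^{-j}$ is escaping whenever $5k\ne11j$. Its iterates move $K$ to the right if $5k>11j$, and to the left if $5k<11j$.

The map $\sigma_1$ preserves each arc $\tau^i(\eta)$ and each of its sides. Hence there is a constant $C$ with
$$|\theta(\sigma_1^n(x))-\theta(x)|\le C\qquad\text{for all }x\in S,\ n\in\mathbb Z. \tag{3.3}$$
So for $m\neq0$ the element $\sigma_1^n\tau^m$ is escaping, and it preserves no nonempty compact subset of $S$.

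**Lemma 3.2.** *A lift of an escaping element $h$ commutes with no nontrivial element of $\pi'$.*

*Proof.* Otherwise $h$ fixes the free homotopy class of an essential loop $\ell$ in $V$. We may take $\ell$ polygonal and contained in the interior of $S$. Let $F$ be the union of $\ell$ and its bounded complementary components, and let $K_0=K\cap F$.

The set $F$ is a connected compact polyhedron which does not separate the plane. Therefore there is a retraction $S\to F$ sending $S\setminus F$ into $\ell$. It maps $S\setminus K_0$ into $S\setminus K$, so $\ell$ is essential in $S\setminus K_0$.

It follows that $h^n(\ell)$ is essential in $S\setminus h^n(K_0)$. So is $\ell$, since it is homotopic to $h^n(\ell)$ in $S\setminus K$. But for large $n$ the set $h^n(K_0)$ misses a fixed rectangle containing $\ell$, a contradiction. ∎

**Lemma 3.3.** *Let $Y$ be a transitive $G$-set with finitely many $\langle\tau\rangle$-orbits. Suppose that no element $\sigma_1^n\tau^m$ with $m\ne0$ fixes a point of $Y$. Then a positive power of $z$ acts trivially on $Y$.*

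*Proof.* The group $\langle\tau\rangle$ acts freely. Choose representatives $y_1,\dots,y_d$ of its orbits. For $h\in G$ write $hy_i=\tau^{m_i}y_{p(i)}$, and put
$$\psi(h)=\frac1d\sum_{i=1}^d m_i .$$
Then $\psi\colon G\to\mathbb Q$ is a homomorphism with $\psi(\tau)=1$.

The element $\sigma_1^{d!}$ preserves each $\langle\tau\rangle$-orbit, so by the assumption it acts trivially. Thus $\psi(\sigma_1)=0$. Since $\sigma_2$ is conjugate to $\sigma_1$, we get $\psi(z)=0$. The element $z^{d!}$ also preserves each $\langle\tau\rangle$-orbit. It is central and $Y$ is transitive, so it acts as a single power $\tau^j$. Finally, $j=\psi(z^{d!})=0$. ∎

### 3.3. Fixed point classes

Fix an element
$$u=z^k\tau^{-j},\qquad k,j>0,\quad j/k\ne 5/11. \tag{3.4}$$
Let $\mathcal F$ be the set of lifts of $u$ which have a fixed point. For $f\in\mathcal F$, let $C(f)$ be the group of elements of $\pi$ commuting with $f$. Conjugation by lifts defines an action of $G$ on the set $\mathcal F/\pi'$ of $\pi'$-conjugacy classes, and $u$ acts trivially.

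Let $Z$ be the set of fixed points of $u$ in $V$. Since $u$ has no fixed point in $K$, the set $Z$ is closed in $S$, and $Z/\langle\tau\rangle$ is compact. For $y=[f]\in\mathcal F/\pi'$, let $Z_y\subset Z$ be the projection of the fixed set of $f$. The sets $Z_y$ are nonempty and open in $Z$. They form a partition of $Z$, and $h(Z_y)=Z_{hy}$ for $h\in G$.

Their images form an open partition of $Z/\langle\tau\rangle$, so these images are compact and finite in number. In particular $\mathcal F$ consists of finitely many $\pi$-conjugacy classes.

**Lemma 3.4.** *For each $f\in\mathcal F$, the group $C(f)$ is generated by one element $\alpha_f$ of positive degree. This element is not a proper power in $\pi$.*

*Proof.* By Lemma 3.2, the degree embeds $C(f)$ in $\mathbb Z$.

Suppose that $C(f)$ is trivial, and let $Y$ be the $G$-orbit of $[f]$. The element $\tau^m$ fixes $[f]$ only if $C(f)$ contains an element of degree $m$. Hence $\langle\tau\rangle$ acts freely on $Y$. For $y\in Y$ the set $Z_y$ therefore projects homeomorphically onto its image in $Z/\langle\tau\rangle$, so it is compact. By (3.3), no element $\sigma_1^n\tau^m$ with $m\ne0$ fixes $y$.

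Lemma 3.3 now shows that a positive power of $z$ acts trivially on $Y$. Since $u$ acts trivially and $j\ne0$, so does a positive power of $\tau$. This contradicts freeness, so $C(f)$ is infinite cyclic.

Roots are unique in a free group. Thus any root of an element of $C(f)$ also commutes with $f$, which gives the last assertion. ∎

**Lemma 3.5.** *Each element $\alpha_f$ preserves exactly one boundary line of $\widehat V$.*

*Proof.* The set $\mathcal E=\{\alpha_f\mid f\in\mathcal F\}$ is a finite union of conjugacy classes of $\pi$. It is invariant under conjugation by all lifts of elements of $G$.

Give the interior of $U$ a complete hyperbolic metric. Say that two elements of $\pi$ *cross* if they are hyperbolic and their axes meet transversely. Two noncommuting elements $\alpha,\beta$ cross exactly when every $\alpha$-invariant lift of a loop representing $\alpha$ meets every $\beta$-invariant lift of a loop representing $\beta$. Hence crossing is preserved under conjugation by lifts of homeomorphisms.

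We claim that no two elements of $\mathcal E$ cross. Otherwise let $Y$ be a $G$-orbit in the set of crossing pairs $(\alpha,\beta)\in\mathcal E^2$, taken up to simultaneous conjugation by $\pi'$. Finitely many closed geodesics have finitely many transverse intersections and self-intersections, so $Y$ has finitely many $\langle\tau\rangle$-orbits.

If $h\in G$ fixes the class of $(\alpha,\beta)$, then a lift of $h$ commutes with both $\alpha$ and $\beta$. It therefore commutes with the nontrivial element $[\alpha,\beta]\in\pi'$. By Lemma 3.2, no escaping element fixes a point of $Y$. Thus Lemma 3.3 applies, and a positive power of $z$ acts trivially on $Y$. Such a power is escaping, and this contradiction proves the claim.

The elements of $\mathcal E$ are not proper powers. By the claim, their conjugacy classes are represented by disjoint circles $\ell_1,\dots,\ell_d$ in $U$, namely geodesics or small horocycles. These circles have nonzero degree, so each separates the two boundary circles of $A$.

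Let $Q_i$ be the part of $Q$ between $\ell_i$ and the image of $\partial_0$. It is open and closed in $Q$. It can be read off from winding numbers, so it depends only on the homotopy class of $\ell_i$ in $U$. Hence $G$ permutes the sets $Q_i$. They form a finite chain under inclusion, so each of them is $G$-invariant.

But $Q$ is the closure of one $G$-orbit. Therefore $Q_i=\emptyset$ or $Q_i=Q$. In both cases $\ell_i$ and a boundary circle of $A$ bound an annulus which misses $Q$, and so lies in $U$. This shows that $\alpha_f$ preserves a boundary line of $\widehat V$.

If it preserved two such lines, then $\widehat V/\langle\alpha_f\rangle$ would be a compact annulus. Then $U$ would be compact, hence equal to $A$, although $Q\ne\emptyset$. ∎

**Lemma 3.6.** *If $x\in\widehat\gamma$ projects to a fixed point of $u$, then $\widehat u(x)=x$.*

*Proof.* Let $f$ be the lift of $u$ fixing $x$, and let $\lambda$ be the boundary line preserved by $\alpha_f$. Both $\widehat rf\widehat r$ and $f^{-1}$ are lifts of $u^{-1}$ fixing $x$, so they are equal. Thus $f$ and $\widehat r$ normalise $C(f)$, and by Lemma 3.5 they preserve $\lambda$.

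Every boundary line other than $\widehat\partial$ lies on one side of $\widehat\gamma$, and $\widehat r$ exchanges the sides. Hence $\lambda=\widehat\partial$, which means that $f=\widehat u$. ∎

### 3.4. An ordered set

**Lemma 3.7.** *There is a totally ordered set $\Lambda$ with an order preserving action of $G$, and a $G$-equivariant map $e$ from the set of crossing arcs to $\Lambda$, with the following properties.*

1. *Every $\tau$-orbit in $\Lambda$ is increasing and unbounded in both directions.*
2. *Let $\kappa,\kappa'$ be crossing arcs meeting $K$. If the ray $\widehat\kappa$ eventually stays to the right of $\widehat{\kappa'}$, then $e(\kappa)\ge e(\kappa')$. If it eventually stays to the left, then $e(\kappa)\le e(\kappa')$.*

*Proof.* Suppose first that $\pi'$ is trivial. Then $U$ is a half-open annulus, $\widehat V=V$, and every crossing arc meets $K$. Complete $U$ by prime ends as in Proposition 2.3. The universal cover of the resulting annulus is a strip obtained by adding a line $\Lambda$ to $V$. Let $e(\kappa)\in\Lambda$ be the limit of $\widehat\kappa$. Both properties are immediate.

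Now suppose that $\pi'$ is nontrivial. Let $\mathcal L$ be the nonempty set of lifts of $\partial_0$ other than $\widehat\partial$. The boundary lines of a simply connected oriented surface are cyclically ordered, so $\mathcal L$ is totally ordered. Explicitly, $\lambda<\lambda'$ if they can be joined to $\widehat\partial$ by disjoint arcs, the arc for $\lambda$ starting further to the left. The maps $\widehat h$, for $h\in G$, preserve this order.

Let $\Lambda$ be the set of nonempty proper initial segments of $\mathcal L$, ordered by inclusion. Let $e(\kappa)$ be the set of lines in $\mathcal L$ lying to the left of $\widehat\kappa$.

If $\beta$ is a compact arc from $\widehat\partial$ to a line of $\mathcal L$, then for large $|n|$ the arc $\widehat\tau^{\,n}(\beta)$ misses any given set with bounded image in $S$. This proves (1), and also that $e(\kappa)$ is nonempty and proper.

For (2), suppose that $\widehat\kappa$ eventually stays to the right of $\widehat{\kappa'}$, and let $\lambda\in e(\kappa')$. Choose an arc $\beta$ on the left side of $\widehat{\kappa'}$ joining $\lambda$ to a point of $\widehat\partial$ to the left of both starting points. Since $\widehat V$ is simply connected, a homotopy of a compact initial segment moves $\widehat\kappa$ into the right side of $\widehat{\kappa'}$. During this homotopy the starting point slides along $\widehat\partial$ without passing the endpoint of $\beta$. So $\widehat\kappa$ and $\beta$ have intersection number zero modulo $2$, and $\lambda\in e(\kappa)$. The other case is symmetric. ∎

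Let $\phi$ be the translation number on $\Lambda$.

**Lemma 3.8.** *We have $\phi(z)=5/11$.*

*Proof.* Let $y$ be the first point of $K$ on $\gamma$, counted from $\partial_0$. Take $u$ as in (3.4) with $j/k<5/11$. After replacing $u$ by a positive power, we may assume that $u(y)$ lies to the right of $\gamma$.

Suppose that $x\in\widehat\gamma$ and that $\widehat u(x)$ projects into $\gamma$. By (3.1), $x$ projects to a fixed point of $u^2$. Lemma 3.6, applied to $u^2$, gives $\widehat u^{\,2}(x)=x$. Hence
$$\widehat r\,\widehat u(x)=\widehat u^{-1}(x)=\widehat u(x),$$
and so $\widehat u(x)\in\widehat\gamma$. In other words, the ray $\widehat u(\widehat\gamma)$ meets the full preimage of $\gamma$ only along $\widehat\gamma$.

The projection of this ray converges to $u(y)$, so it eventually stays to the right of $\gamma$. Look at its last intersection with $\gamma$, or at its starting point if there is no intersection. Near $\widehat\gamma$, and along $\widehat\partial$, the covering map takes the right side of $\widehat\gamma$ to the right side of $\gamma$ and the left side to the left side. It follows that $\widehat u(\widehat\gamma)$ eventually stays to the right of $\widehat\gamma$.

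By Lemma 3.7, $u\,e(\gamma)\ge e(\gamma)$. Thus $\phi(u)\ge0$, that is, $\phi(z)\ge j/k$. For $j/k>5/11$ the same argument with the sides exchanged gives $\phi(z)\le j/k$. Let $j/k$ tend to $5/11$ from both sides. ∎

*Proof of Theorem 3.1.* Put $a=\sigma_1\sigma_2\sigma_1$ and $b=\sigma_1\sigma_2$, so that $a^2=b^3=z$. The point $e_0=e(\eta)$ is fixed by $\sigma_1$. Since $a=b\sigma_1$, we have $ae_0=be_0$.

On the other hand, the central element $v=z^7\tau^{-3}$ satisfies
$$\phi(b)=\frac5{33}\;<\;\phi(v)=\frac2{11}\;<\;\phi(a)=\frac5{22}.$$
Hence $\phi(v^{-1}b)<0<\phi(v^{-1}a)$, and so $be_0<ve_0<ae_0$. This is a contradiction. ∎

## 4. Nonrealisable subgroups of $\mathcal M(N_g^n)$

Let $\Sigma\subset N$ be a subsurface with one boundary circle $c$, and let $h_1,h_2$ be homeomorphisms supported in its interior, of one of the following two types.

- $\Sigma$ is a one-holed torus without punctures, and $h_1,h_2$ are right Dehn twists, for some orientation of $\Sigma$, about circles $a_1,a_2$ meeting once.
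- $\Sigma$ is a disc with three punctures, and $h_1,h_2$ are the two elementary braids.

Up to isotopy supported in $\Sigma$ we have $h_1h_2h_1=h_2h_1h_2$. The Dehn twist $t_c$ equals $(h_1h_2)^6$ in the first case and $(h_1h_2)^3$ in the second [9].

**Lemma 4.1.** *There is an involution $\varrho\in\mathrm{Homeo}(N)$ which preserves $\Sigma$, reverses $c$, and satisfies $\varrho h_i\varrho=h_i^{-1}$ up to isotopy supported in $\Sigma$.*

*Proof.* The surface $\Sigma$ has a reflection preserving the two circles or arcs which define $h_1,h_2$. The closure of $N\setminus\Sigma$ is nonorientable with one boundary circle. It is therefore a disc blown up at points of a diameter, and its punctures can be placed on the same diameter. The reflection in this diameter lifts to the blow-up. Glue the two reflections along $c$. ∎

**Proposition 4.2.** *Suppose that $N\setminus(\Sigma\cup P)$ has negative Euler characteristic. Let $s\in\mathrm{Homeo}(N)$ be a smooth involution commuting with $h_1$, and suppose that $c$ cannot be isotoped in $N\setminus P$ off the mirror of $s$. Then the subgroup $\Gamma\le\mathcal M(N)$ generated by the classes of $h_1,h_2,\varrho,s$ is not realisable.*

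*Proof.* Give $N\setminus P$ an $s$-invariant complete hyperbolic metric of finite area, and let $\mathbb D$ be as in Proposition 2.2. Choose a lift $\widetilde c$ of $c$ and a generator $\tau$ of its stabiliser in the covering group. Since $c$ is two-sided, we can identify $\mathbb D$ minus the endpoints of $\widetilde c$ with the strip $S$, so that $\tau$ is the unit translation. Let $\partial_1$ be the boundary line on the side of $\Sigma$.

Let $\widetilde h_i$ be the lift of $h_i$ fixing $\widetilde c$ pointwise, and let $\widetilde\varrho$ be a lift of $\varrho$ fixing a point of $\widetilde c$. These maps preserve $\partial_0$ and $\partial_1$. They satisfy relations (1) and (2) of Theorem 3.1 up to lifted isotopies.

The maps $\widetilde h_i$ are the identity on the lift of $N\setminus(\Sigma\cup P)$ adjacent to $\widetilde c$. By the assumption on the Euler characteristic, this lift has limit points on $\partial_0$. Hence $(\widetilde h_1\widetilde h_2)^3$ has translation number $0$ on $\partial_0$.

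The lift of $t_c$ fixing $\widetilde c$ agrees with $\tau^{\pm1}$ at the limit points of the adjacent lift of $\Sigma\setminus P$. We choose the generator $\tau$ so that the sign is positive. Then $(\widetilde h_1\widetilde h_2)^3$ has translation number $1/2$ or $1$ on $\partial_1$.

In $N\setminus P$ the mirror of $s$ is a union of geodesics. By assumption, one of them crosses the geodesic isotopic to $c$. It has a lift $\widetilde m$ with one endpoint on $\partial_0$ and the other on $\partial_1$. Let $\widetilde s$ be the lift of $s$ which is the reflection in $\widetilde m$. The commutator of $\widetilde s$ and $\widetilde h_1$ is a covering transformation fixing a point of $\widetilde m\cap\widetilde c$, so it is trivial.

Now suppose that there is a section $E\colon\Gamma\to\mathrm{Homeo}(N)$. Let $\widetilde f$ be a lift of a homeomorphism $f$ whose class $[f]$ lies in $\Gamma$. By Proposition 2.2, there is a unique lift $\widetilde f^{\,*}$ of $E([f])$ which agrees with $\widetilde f$ on $\partial\mathbb D$. The assignment $\widetilde f\mapsto\widetilde f^{\,*}$ is a homomorphism. It is constant along lifted isotopies and fixes covering transformations. Therefore
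$$\sigma_1=\widetilde h_1^{\,*},\qquad \sigma_2=\widetilde h_2^{\,*},\qquad r=\widetilde\varrho^{\,*}$$
satisfy (1), (2) and (3) of Theorem 3.1.

The map $\widetilde s^{\,*}$ is an orientation reversing involution of $\mathbb D$ commuting with $\sigma_1$. By Proposition 2.1, its fixed set is an arc $\eta$ with the same endpoints as $\widetilde m$. This is a crossing arc preserved by $\sigma_1$. So (4) holds as well, contrary to Theorem 3.1. ∎

It remains to find $\Sigma$ and $s$. In each case below, the condition on the Euler characteristic is clear.

### 4.1. Case of $g\ge4$

On the torus $\mathbb R^2/\mathbb Z^2$ put $s(x,y)=(-x,-y)$ and $a_1=\{y=0\}$. A twist $h_1$ supported in a narrow annulus around $a_1$ can be chosen to commute with $s$.

Blow up the fixed points $p=(0,\frac12)$ and $p'=(\frac12,\frac12)$. This gives $N_4$, and the exceptional circles $m,m'$ lie in the mirror of $s$.

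Take a smooth circle in the torus which meets $a_1$ once and passes through $p$ and $p'$. It defines a circle $a_2\subset N_4$ meeting each of $m,m'$ once, so $a_2$ is two-sided. Let $\Sigma$ be a regular neighbourhood of $a_1\cup a_2$. Blow up $g-4$ points of $m'\setminus\Sigma$, and take $n$ other points of $m'\setminus\Sigma$ as punctures.

If $c$ could be isotoped off $m$, then after the isotopy $m$ would lie inside or outside $\Sigma$. The first is impossible because $m$ is one-sided. The second is impossible because $m$ has odd intersection number with $a_2$.

### 4.2. Case of $g=3$, $n\ge1$

Keep $s$, $a_1$ and $h_1$ as above. Blow up only $p$, and put all the punctures on $m$. Join the circle $b=\{x=\frac12\}$ to one puncture by an arc disjoint from $a_1$. Let $a_2$ be the boundary circle of a regular neighbourhood of $b$ and this arc which runs around the puncture. Let $\Sigma$ be a regular neighbourhood of $a_1\cup a_2$.

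Suppose that $c$ can be isotoped off $m$. Since $m$ contains punctures, it then lies outside $\Sigma$. Thus $a_2$ is isotopic in $N\setminus P$ to a circle in the once punctured torus $N\setminus m$. Nonseparating circles there are determined up to isotopy by their homology classes in the torus, so $a_2$ is isotopic to $b$.

But $a_2$ and $b$ are disjoint, and neither of the two regions they bound is an annulus without punctures. Hence they are not isotopic, a contradiction.

### 4.3. Case of $g\le2$, $g+n\ge5$

Let $s$ be the involution of the projective plane given by $(x,y)\mapsto(-x,-y)$ in an affine chart. Its mirror is the line at infinity $m$. If $g=2$, blow up a point of $m$ other than the point at infinity of the $x$-axis. We keep the letter $m$ for the resulting mirror, which is still a nonseparating circle.

Take the first three punctures to be $(-1,0)$, $(1,0)$ and the point at infinity of the $x$-axis, and put the others on $m$. Let $\Sigma$ be a thin neighbourhood of the closure of the ray $\{y=0,\ x\ge-1\}$. The elementary braid $h_1$ exchanging the first two punctures can be chosen to commute with $s$.

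The circle $m$ contains a puncture of $\Sigma$. If $c$ could be isotoped off $m$, then $m$ would lie in a disc. This is impossible because $m$ is nonseparating.

## 5. Realisation results for mapping class groups

### 5.1. Surfaces of small complexity

The positive cases follow from known results.

**Lemma 5.1.** *If $\chi(N\setminus P)<0$, then every finitely generated virtually free subgroup $\Gamma\le\mathcal M(N)$ is realisable.*

*Proof.* Each finite subgroup of $\mathcal M(N)$ is realised by isometries of a complete hyperbolic structure of finite area on $N\setminus P$ [12, 7]. Two such realisations of the same subgroup are conjugate by a homeomorphism isotopic to the identity. Indeed, the Teichmüller map between the two structures in the class of the identity is unique, hence equivariant.

By [11], $\Gamma$ is the fundamental group of a finite graph of finite groups. Realise the vertex groups one by one along a maximal tree, conjugating each new realisation so that it agrees with the previous one on the edge group.

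For each remaining edge, choose a homeomorphism representing its stable letter. After composing it with a suitable homeomorphism isotopic to the identity, it conjugates the realisation of one copy of the edge group to that of the other. All the defining relations of $\Gamma$ are then satisfied. ∎

**Proposition 5.2.** *The group $\mathcal M(N_g^n)$ is realisable if $g+n\le3$ or $(g,n)=(1,3)$.*

*Proof.* The group $\mathcal M(N_1)$ is trivial, and $\mathcal M(N_1^1)\cong\mathbb Z_2$ is generated by a reflection [14].

Represent $N_2$ as the quotient of $\mathbb R^2$ by the maps $(x,y)\mapsto(x+1,-y)$ and $(x,y)\mapsto(x,y+1)$. The maps $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(x,y+\frac12)$ induce commuting involutions of $N_2$. They generate a group of order four acting faithfully on $H_1(N_2)$, which therefore realises $\mathcal M(N_2)\cong\mathbb Z_2^2$ [15].

In the remaining cases Lemma 5.1 applies. The group $\mathcal M(N_1^2)$ is finite [14], so $\mathcal M(N_1^3)$ is virtually free by the Birman exact sequence. The group $\mathcal M(N_2^1)$ is virtually cyclic [22, Appendix A], and $\mathcal M(N_3)\cong \mathrm{GL}(2,\mathbb Z)$ [2]. ∎

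### 5.2. Main theorems

**Theorem 5.3.** *The projection $\mathrm{Homeo}(N_g)\to\mathcal M(N_g)$ has a section if and only if $g\le3$.*

*Proof.* For $g\le3$ use Proposition 5.2. For $g\ge4$, Proposition 4.2 and Section 4.1 give a nonrealisable subgroup of $\mathcal M(N_g)$. ∎

**Theorem 5.4.** *Let $(g,n)\ne(2,2)$. The projection $\mathrm{Homeo}(N_g^n)\to\mathcal M(N_g^n)$ has a section if and only if $g+n\le3$ or $(g,n)=(1,3)$.*

*Proof.* The listed groups are realisable by Proposition 5.2. Every other pair except $(2,2)$ falls under Section 4.1, 4.2 or 4.3, so Proposition 4.2 applies. ∎
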